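\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\agot}{\mathfrak{a}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\Bgot}{\mathfrak{B}}
\newcommand{\Ngot}{\mathfrak{N}}
\newcommand{\Rgot}{\mathfrak{R}}
\newcommand{\Xgot}{\mathfrak{X}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\Horn}{\mathrm{Horn}}
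\newcommand{\Hhol}{\mathrm{Horn}_{\rm hol}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pdeg}{\operatorname{pdeg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Eul}{\operatorname{Eul}}

\begin{document}

\title{Multiplicative Horn problem for non-compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a product of strongly elliptic conjugacy classes of a real simple Lie group contains the identity. The answer is a finite union of convex polytopes, detected by a series that combines the formulas of Blattner and Verlinde. For Hermitian groups, we compute the holomorphic polytopes by quantum Schubert calculus.
\end{abstract}

\tableofcontents

\section{Introduction}

The multiplicative Horn problem asks for which conjugacy classes of a Lie group one can solve the equation
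\begin{equation}\label{eq:main}
A_1A_2\cdots A_n=1,\qquad n\geq 3,
\end{equation}
with each $A_i$ in its prescribed class. For compact groups the answer is known \cite{MW,AW,Belkale,TW,BK,Ressayre-q}.

\begin{theo}\label{theo:compact}
For a compact, simple, simply connected group, the classes for which (\ref{eq:main}) is solvable form a convex polytope. Its rational points are detected by the non-vanishing of Verlinde numbers, and its facets by Gromov--Witten invariants.
\end{theo}

For non-compact groups, Paradan has solved the additive problem for the holomorphic orbits of a Hermitian group $G$. Denote by $\mathcal{C}_{\rm hol}$ the holomorphic chamber, by $\pgot^+$ the holomorphic tangent space of $G/K$, and by $V_\lambda$ the $K$-module of highest weight $\lambda$. Let $\Hhol^s(G)\subset \mathcal{C}_{\rm hol}^{s+1}$ be defined by the condition $G\xi_{s+1}\subset G\xi_1+\cdots+G\xi_s$.

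\begin{theo}[\cite{Paradan}, Theorem B]\label{theo:paradan}
The set $\Hhol^s(G)$ is the intersection of $\mathcal{C}_{\rm hol}^{s+1}$ with the closed cone generated by the weights such that $V_{\lambda_{s+1}}$ occurs in $V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_s}\otimes\Sym(\pgot^+)^{\otimes(s-1)}$.
\end{theo}

Our aim is a common generalization of these two theorems, valid for all strongly elliptic classes of all real simple Lie groups.

Let $G$ be a connected, simply connected Lie group whose Lie algebra $\ggot=\kgot\oplus\pgot$ is simple and non-compact, and let $K=\exp(\kgot)$. An element of $G$ is {\em strongly elliptic} if it has exactly one fixed point in $G/K$. Such elements exist if and only if $\kgot$ contains a Cartan subalgebra $\tgot$ of $\ggot$, which we assume. We write $\Rgot=\Rgot_c\cup\Rgot_n$ for the compact and non-compact roots, and $C(\xi)$ for the conjugacy class of $\exp(2\pi\xi)$. The map $\xi\mapsto C(\xi)$ parametrizes the strongly elliptic classes by
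$$
\{\xi\in\tgot\,;\ 0\leq\alpha(\xi)\leq 1\ \ \forall\alpha\in\Rgot_c^+,\quad \beta(\xi)\notin\Zbb\ \ \forall\beta\in\Rgot_n\}.
$$
The connected components of this set are called {\em alcoves}. Given a product of alcoves $\ab=\agot_1\times\cdots\times\agot_n$, we study
$$
\Horn(\ab):=\{\xi\in\ab\,;\ 1\in C(\xi_1)\cdots C(\xi_n)\}.
$$
A {\em polytope of $\ab$} is a subset with non-empty interior, cut out in $\ab$ by finitely many non-strict rational affine inequalities.

\medskip

\noindent{\bf Theorem A.} {\em The set $\Horn(\ab)$ is a finite union of polytopes of $\ab$.}

\medskip

Our second result identifies this union. Let $\xi\in\tgot$ be rational and let $\ell\geq 1$ be sufficiently divisible. We define a power series in $q$ whose coefficients are virtual characters of $K$:
$$
\Theta_\ell(\xi):=\sum_{w\in W_K}w\left(\frac{e^{\ell\xi}\,\prod_{\beta\in\Rgot_n}(1-qe^{-\beta})^{\lfloor\beta(\xi)\rfloor}}{\prod_{\alpha\in\Rgot_c^+}(1-e^{-\alpha})}\right).
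$$
When the alcove of $\xi$ is adjacent to $0$, this is the graded Blattner character of a discrete series representation. For $\xi\in\ab$ we put
$$
N_\ell(\xi):=\frac{1}{|W_K|}\sum_{\lambda\in\Lambda_K}{\rm CT}\Big(e^{\ell\lambda}
\prod_{\alpha\in\Rgot_c}(1-e^{\alpha})^{1+\alpha(\lambda)}
\prod_{\beta\in\Rgot_n}(1-qe^{-\beta})^{1+\beta(\lambda)}
\prod_{i=1}^n\Theta_\ell(\xi_i)\Big).
$$
Here $W_K$ and $\Lambda_K$ are the Weyl group and the coroot lattice of $K$, and ${\rm CT}$ is the coefficient of $e^0$. Only finitely many $\lambda$ contribute to each power of $q$. For a compact group, $N_\ell$ would be the Verlinde number in its Kac--Walton form.

\medskip

\noindent{\bf Theorem B.} {\em Let $\xi$ be a rational point of the interior of $\ab$. For all sufficiently divisible $\ell$, the series $N_\ell(\xi)$ has non-negative integer coefficients, and
$$
1\in C(\xi_1)\cdots C(\xi_n)\quad\Longleftrightarrow\quad N_\ell(\xi)\neq 0.
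$$
More precisely, $N_\ell(\xi)$ is the Hilbert series of the sections of an ample line bundle on the moduli space of solutions of (\ref{eq:main}).}

\medskip

By Theorem A, the set $\Horn(\ab)$ is the closure in $\ab$ of the points detected by Theorem B.

Suppose now that $G/K$ is Hermitian, of complex dimension $r$, with compact dual $G_\Cbb/P$. A solution of (\ref{eq:main}) is a representation of $\pi_1(\Sigma)$, where $\Sigma=\Pbb^1\setminus\{x_1,\ldots,x_n\}$. We call it {\em holomorphic} if there is an equivariant holomorphic map $\widetilde{\Sigma}\to G/K$. The parameters of the holomorphic solutions form a subset $\Hhol(\ab)$ of $\Horn(\ab)$.

Each alcove defines a quantum Schubert class of $G_\Cbb/P$. Let $\agot_0$ be the {\em holomorphic alcove}, where $0<\beta<1$ for all $\beta\in\Rgot_n^+$. There are unique elements $w_i$ of the Weyl group and $\lambda_i$ of the coroot lattice of $G_\Cbb$ such that $\overline{\agot_i}=w_i\overline{\agot_0}+\lambda_i$. Let $\varpi$ be the fundamental weight of the non-compact simple root. We consider the Gromov--Witten invariant
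$$
\langle\ab\rangle:=\big\langle[\overline{Bw_1^{-1}P/P}],\ldots,[\overline{Bw_n^{-1}P/P}]\big\rangle_d,\qquad d=\sum_i\varpi(\lambda_i).
$$
We say that $\ab$ is {\em balanced} if this enumerative problem has expected dimension zero, that is, if
\begin{equation}\label{eq:balanced}
r+\sum_{i=1}^n\sum_{\beta\in\Rgot_n^+}\lfloor\beta(\agot_i)\rfloor=0.
\end{equation}

\medskip

\noindent{\bf Theorem C.} {\em Suppose that $G/K$ is Hermitian and that $\ab$ is balanced.
\begin{enumerate}
\item The set $\Hhol(\ab)$ is non-empty if and only if $\langle\ab\rangle=1$.
\item In that case, it is the polytope of $\ab$ defined by the inequalities
$$
\sum_{i=1}^n(v_i\gamma,\xi_i)\leq(\gamma,e),
$$
where $(\gamma,v,e)$ runs over the quantum Ressayre data of Definition \ref{defi:data}. These data are computed in the small quantum cohomology of the flag varieties of $K$.
\end{enumerate}}

The simplest Schubert problem, $\langle 1,\ldots,1,[pt]\rangle_0=1$, gives back the cone of Theorem \ref{theo:paradan}, with no quantum correction. Define the dominant element $\xi^*$ by $\xi^*\in-W_K\xi$, so that $C(\xi^*)=C(\xi)^{-1}$.

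\medskip

\noindent{\bf Corollary D.} {\em Let $\xi_1,\ldots,\xi_{s+1}\in\agot_0$, with $s\geq2$. There is a holomorphic solution with parameter $(\xi_1,\ldots,\xi_s,\xi_{s+1}^*)$ if and only if $(\xi_1,\ldots,\xi_{s+1})\in\Hhol^s(G)$.}

\medskip

In \S\ref{sec:example} we deduce the possible rotation angles of a positive elliptic product of two positive elliptic symplectic matrices. We obtain explicit inequalities only for the holomorphic polytopes. For the other polytopes, our description is that of Theorem B.

\medskip

We close with some comments on earlier work.

\begin{enumerate}
\item[$-$] Elliptic classes of $PU(2,1)$ were studied by Paupert \cite{Paupert} and, through Higgs bundles, by Falbel and Wentworth \cite{FW}. Marc-Zwecker \cite{MZ} proved that the solution set for $PU(m,1)$ is a finite union of convex polytopes.

\item[$-$] Holomorphic solutions appear in the compact components of character varieties found by Deroin--Tholozan \cite{DT}, Tholozan--Toulisse \cite{TT} and Feng--Zhang \cite{FZ}. In type $A$ they are closely related to the minimal energy local systems of Wu \cite{Wu}. The papers \cite{TT,FZ} exhibit open sets of parameters for classical groups, whereas Theorem C determines the whole set for all Hermitian groups. The use of the Schwarz lemma in this context comes from \cite{DT,TT}.

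\item[$-$] The method behind Theorem B is due to Teleman and Woodward \cite{Teleman,TW-index}. It was applied to Higgs bundles for complex groups by Halpern-Leistner \cite{HL-Verlinde} and Andersen--Gukov--Pei \cite{AGP}, and to real forms in rank one by Hausel--Mellit--Pei \cite{HMP}. Our treatment of facets is modelled on \cite{Ressayre,Paradan}.
\end{enumerate}

\subsection*{Notations}

Roots are real linear forms on $\tgot$: $\ad(\xi)$ acts by $i\alpha(\xi)$ on the root space of $\alpha$. We identify $\tgot$ with $\tgot^*$ by means of $(\xi,\eta)=\sum_{\alpha\in\Rgot}\alpha(\xi)\alpha(\eta)$. The complex group $G_\Cbb$ is simply connected, with Weyl group $W$. We denote by $\Xi$ the finite set of $\Rgot_c^+$-dominant vectors that are $W$-conjugate to a fundamental coweight of $G_\Cbb$.

If $G/K$ is not Hermitian, $K$ is compact and we put $G'=G$, $K'=K$. If $G/K$ is Hermitian, $G'$ and $K'$ are the images of $G$ and $K$ in $G_\Cbb$. In both cases $K_\Cbb$ is the complexification of $K'$.

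In the Hermitian case, $z\in\tgot$ is the central element of $\kgot$ with $\beta(z)=1$ on the set $\Rgot_n^+$ of roots of $\pgot^+$. The Borel subgroup of $G_\Cbb$ is given by $\Rgot_c^+\cup\Rgot_n^+$, the Lie algebra of $P$ is $\kgot_\Cbb\oplus\pgot^-$, and $\varpi$ is a positive multiple of $(z,\cdot)$.

For subvarieties $Z_j$ of a flag variety, $\langle[Z_1],\ldots,[Z_m]\rangle_d$ is the coefficient of the point class in the degree $d$ part of their small quantum product. It counts the maps from $\Pbb^1$ of degree $d$ that send $m$ fixed points into general translates of the $Z_j$, and it is zero when there are infinitely many \cite{FP}.

\section{The set $\Horn(\ab)$: first properties}

\subsection{Rational points}

\begin{lem}\label{lem:dense}
The solutions of (\ref{eq:main}) with parameter in $\ab$ form an open subset of the manifold $G^{n-1}$ of all solutions, and the parameter is continuous on it. The parameter map to $\ab$ is open at each point of a dense subset.
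\end{lem}
{\em Proof :} An element of $K$ is strongly elliptic exactly when $1$ is not one of its eigenvalues on $\pgot$. Hence strong ellipticity is an open condition, and the fixed point depends analytically on the element. Moving the fixed point to the origin gives an element of $K$ whose class varies continuously. This proves the first assertion.

Since $\ggot$ is generated by two elements and $n\geq3$, the solutions that fix a non-zero vector of $\ggot$ form a proper analytic subset. At any other solution, the map $(g_i)\mapsto\prod g_iA_ig_i^{-1}$ is a submersion at the identity, because the orthogonal of the image of its differential is the space of fixed vectors. By the implicit function theorem, every nearby parameter is attained by a nearby solution. $\Box$

\medskip

In particular, the interior of $\Horn(\ab)$ is dense in $\Horn(\ab)$.

\subsection{Parabolic bundles}\label{sec:parabolic}

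Let $H$ be $K_\Cbb$ or $G_\Cbb$, with Borel subgroup $B$. A {\em parabolic $H$-bundle} is an $H$-bundle $E$ on $\Pbb^1$ with a reduction to $B$ over each $x_i$.

Let $\xi_1,\ldots,\xi_n\in\tgot$ be rational, with $0<\alpha(\xi_i)<1$ for the positive roots of $H$. Choose $N$ sufficiently divisible, and a Galois cover $Y\to\Pbb^1$ with group $\Gamma$, ramified to order $N$ over the $x_i$ and nowhere else. Let $t$ be a local coordinate at $x_i$. Pull $E$ back to $Y$ and, in a frame adapted to the $B$-reduction, declare a section $s$ to be regular when $t^{\xi_i}s$ is. This gives a $\Gamma$-equivariant bundle $E^Y$. The construction identifies parabolic bundles with equivariant bundles of local types $\exp(2\pi\xi_i)$ \cite{TW,BS}.

For a representation $V$ of $H$, the invariant direct image of $E^Y(V)$ is the sheaf of sections of $E(V)$, meromorphic at the $x_i$, whose weight components satisfy
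\begin{equation}\label{eq:lattice}
{\rm ord}_{x_i}(s_\chi)\geq-\lfloor\chi(\xi_i)\rfloor.
\end{equation}
We write $\pdeg$ for the degree on $Y$ divided by $|\Gamma|$, and we use it to define slopes. For an invariant subquotient of $E^Y(V)$, it is the degree of the invariant direct image plus the sum of the parabolic weights. These weights are among the fractional parts of the $\chi(\xi_i)$.

For a rational $\gamma\in\tgot$, let $V_{\geq a}$ be the sum of the weight spaces with $\chi(\gamma)\geq a$, and let $Q_\gamma\subset H$ be the parabolic subgroup whose roots satisfy $\alpha(\gamma)\geq0$. A {\em reduction} of $E$ is a pair $(\sigma,\gamma)$, where $\sigma$ is a section of $E/Q_\gamma$. It has {\em position} $v_i$ at $x_i$ if $\sigma(x_i)$ lies in the cell $Bv_iQ_\gamma/Q_\gamma$. A character $\chi$ of $Q_\gamma$ defines a line bundle $L_\chi$ on $E/Q_\gamma$, and the corresponding line bundle on $Y$ has
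\begin{equation}\label{eq:pdeg}
\pdeg=\deg\sigma^*L_\chi+\sum_i\chi(v_i^{-1}\xi_i).
\end{equation}
The reduction defines a filtration of $E^Y(\ggot_\Cbb)$, with graded pieces $\gr_a$. Its {\em degree} is the value of (\ref{eq:pdeg}) for $\chi=(\gamma,\cdot)$:
\begin{equation}\label{eq:degree}
\deg_\xi(\sigma,\gamma):=\sum_a a\,\pdeg(\gr_a)=\deg\sigma^*L_\gamma+\sum_i(v_i\gamma,\xi_i).
\end{equation}
This is an affine function of $\xi$.

Two parabolic subgroups of $H$ over the function field of $\Pbb^1$ contain a common split maximal torus. So, given two reductions of $E$, there is a rational trivialization in which both are the standard reductions attached to vectors $\gamma_1,\gamma_2\in\tgot$. In this trivialization every rational $\gamma\in\tgot$ defines a reduction. We write $\deg_\xi(\gamma)$ for its degree. The next fact goes back to Behrend \cite{Behrend}.

\begin{lem}\label{lem:concave}
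The positively homogeneous function $\gamma\mapsto\deg_\xi(\gamma)$ is concave.
\end{lem}
{\em Proof :} Fix a basis of weight vectors of $\ggot_\Cbb$. For a subset $I$ of the basis, let $\delta(I)$ be the $\pdeg$ of the subbundle that it spans generically. Then $\delta(I\cup J)+\delta(I\cap J)\geq\delta(I)+\delta(J)$. We have $\deg_\xi(\gamma)=\int_\Rbb\delta(\{\chi(\gamma)\geq a\})\,da$. This is the Lov\'asz extension of a supermodular function, so it is concave. $\Box$

\subsection{Higgs pairs}

Let $\Bgot$ be the stack of topologically trivial parabolic $K_\Cbb$-bundles. It is smooth and irreducible, and its general point has a trivial underlying bundle. Let $\xi$ be a rational point of the interior of $\ab$. For $E\in\Bgot$, condition (\ref{eq:lattice}) applied to $\kgot_\Cbb$ and $\pgot_\Cbb$ defines vector bundles $\Kcal$ and $\Pcal$ on $\Pbb^1$, which depend only on $\ab$. As no $\beta(\xi_i)$ is an integer, the Killing form gives $\Pcal^\vee\otimes\Omega\simeq\Pcal(n-2)$, where $\Omega$ is the canonical bundle.

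A {\em pair} $(E,\phi)$ consists of $E\in\Bgot$ and $\phi\in H^0(\Pcal^\vee\otimes\Omega)$. Equivalently, $\phi$ is an invariant section of $E^Y(\pgot_\Cbb)\otimes\Omega_Y$. The stack $\Ngot$ of pairs depends only on $\ab$. A reduction is {\em compatible} with $\phi$ if $\phi$ takes its values in $(\pgot_\Cbb)_{\geq0}$. We put
$$
\Delta(E,\phi):=\{\xi\in\ab\,;\ \deg_\xi(\sigma,\gamma)\leq0\ \text{for all compatible reductions}\}.
$$
The pair is {\em $\xi$-semistable} if $\xi\in\Delta(E,\phi)$. It is {\em $\xi$-stable} if the inequalities are strict for $\gamma\neq0$. Finally, let $\Lcal$ be the line bundle on $\Bgot$ with fibre $\det R\Gamma(Y,E^Y(\ggot_\Cbb))^{-1}$.

We use the following standard results on equivariant Higgs bundles on the compact curve $Y$ \cite{Corlette,Simpson-moduli,GGM,GPW}.

\begin{theo}\label{theo:NAH}
Let $\xi$ be a rational point of the interior of $\ab$.
\begin{enumerate}
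\item Stability and semistability are open conditions. A pair is semistable if and only if the Higgs vector bundle $(E^Y(\ggot_\Cbb),\ad\phi)$ is.
\item The semistable locus $\Ngot^{ss}$ has a good moduli space $M_\xi$. Its points are the polystable pairs, which are obtained from semistable ones by passing to the graded pair of a compatible reduction.
\item The space $M_\xi$ is homeomorphic to the space of conjugacy classes of solutions of (\ref{eq:main}) with parameter $\xi$. In this correspondence $\phi=\partial f$, where $f:\widetilde{Y}\to G/K$ is an equivariant harmonic map.
\item The space $M_\xi$ is finite over Simpson's moduli space of semistable $SL(\ggot_\Cbb)$-Higgs bundles on $Y$. Hence its Hitchin map is projective, and a power of $\Lcal$ descends to an ample line bundle on $M_\xi$.
\end{enumerate}
\end{theo}

The references deal with reductive representations of the orbifold fundamental group in $G'$. Reductivity is automatic here, since a strongly elliptic element fixes no point at infinity. For a solution in $G'$, the product of the lifts of the $A_i$ to $C(\xi_i)$ is an element of $\pi_1(G')=\pi_1(K_\Cbb)$, and it is the obstruction to trivializing $E$ topologically. So the solutions in $G$ correspond to $E\in\Bgot$. The finite map in the last point is, in terms of representations, $\rho\mapsto\Ad\circ\rho|_{\pi_1(Y)}$.

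\begin{lem}\label{lem:bounded}
\begin{enumerate}
\item Consider an equivariant semistable Higgs bundle on $Y$ of slope $a$ and rank at most $\dim\ggot$. If $\bigoplus\Ocal(a_j)$ is its invariant direct image, then $|a_j-a|\leq c$, where $c$ depends only on $n$ and $\dim\ggot$.
\item If $(E,\phi)$ is semistable, no non-zero section of $\Pcal$ commutes with $\phi$.
\end{enumerate}
\end{lem}
{\em Proof :} Order the $a_j$ decreasingly. Let $j$ be the first index with $a_j-a_{j+1}>n-2$, or the last index if there is none. The first $j$ summands are preserved by the Higgs field, so $a_j\leq a$ and $a_1\leq a+(n-2)\dim\ggot$. The lower bound follows, because the mean of the $a_j$ is at least $a-n$.

A section as in the second point would generate a $\phi$-invariant line subbundle with non-negative degree and positive parabolic weights. This contradicts semistability. $\Box$

\subsection{Proof of Theorem A}\label{sec:proof-A}

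\begin{prop}\label{prop:closed}
The set $\Horn(\ab)$ is closed in $\ab$.
\end{prop}
{\em Proof :} By Lemma \ref{lem:dense}, it suffices to consider a sequence of rational interior points $\xi^{(k)}\in\Horn(\ab)$ converging in $\ab$. The Hitchin map is proper, so $(E,t\phi)$ has a limit in $M_{\xi^{(k)}}$ when $t\to0$. We may therefore choose solutions $(A_i^{(k)})$ with nilpotent Higgs field. By Simpson's form of the Ahlfors lemma \cite[\S2]{Simpson-harmonic}, their harmonic maps $f_k:\widetilde{\Sigma}\to G/K$ are Lipschitz for the Poincar\'e metric, with a constant depending only on $\ggot$. After conjugation, $f_k$ sends a base point to the origin $o$. The distances $d(o,A_i^{(k)}o)$ are then bounded.

Let $A\in C(\xi)$ have fixed point $p$. The exponential map at $p$ does not decrease distances, so
$$
d(o,Ao)\geq\min_{\beta\in\Rgot_n}|e^{2i\pi\beta(\xi)}-1|\ d(o,p).
$$
Hence the fixed points of the $A_i^{(k)}$ stay bounded. Thus $A_i^{(k)}$ is conjugate to $\exp(2\pi\xi_i^{(k)})$ by an element of a fixed compact subset of $\Ad(G)$, and a subsequence converges to the required solution. $\Box$

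\medskip

Each set $\Delta(E,\phi)$ is defined by finitely many rational inequalities. Indeed, a dominant $\gamma$ is a positive combination of the vectors of $\Xi$ that span its face in the root hyperplane arrangement of $G_\Cbb$. A compatible reduction for $\gamma$ induces compatible reductions for these vectors, and the degrees add up. So we may assume $\gamma\in\Xi$. The numbers $\deg\sigma^*L_\gamma$ then form a discrete set which is bounded above, and the very negative ones impose no condition on the bounded set $\ab$.

By Lemma \ref{lem:bounded}, the pairs that are semistable for some rational interior $\xi$ lie in an open substack of $\Ngot$ of finite type. In each of its finitely many irreducible components, choose a very general pair $(E_j,\phi_j)$. It belongs to each of the countably many $\xi$-semistable loci that meet the component. By Theorem \ref{theo:NAH}, the sets $\Horn(\ab)$ and $\bigcup_j\Delta(E_j,\phi_j)$ have the same rational points in the interior of $\ab$. Since $\Horn(\ab)$ is closed and has dense interior, it is the union of those $\Delta(E_j,\phi_j)$ that have non-empty interior. Theorem A is proved.

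\section{Quantization commutes with reduction}

In this section $\xi$ is a rational point of the interior of $\ab$, and $\ell=k|\Gamma|$ with $k\geq1$. By Serre duality, $\Ngot$ underlies the derived stack
$$
\Ngot^{\rm der}:={\rm Spec}_\Bgot\,\Sym\big(R\Gamma(\Pcal)[1]\big).
$$
This stack is quasi-smooth: locally, its structure sheaf is the Koszul complex of a section of a vector bundle on a smooth stack. Its tangent complex is
$$
\Tbb=R\Gamma\big(\Kcal\xrightarrow{\ \ad\phi\ }\Pcal^\vee\otimes\Omega\big)[1].
$$
The scaling of $\phi$ grades the cohomology of $\Lcal^k$. The part of degree $j$ is $R\Gamma(\Bgot,F_j)$, where
$$
F_j:=\Lcal^k\otimes\Sym^j(R\Gamma(\Pcal)[1]).
$$
We compute its Euler characteristic by means of two different stratifications.

\subsection{The stratification by the underlying bundle}

\begin{prop}\label{prop:index}
Each $R\Gamma(\Bgot,F_j)$ is finite dimensional, and $\sum_j q^j\chi(\Bgot,F_j)=N_\ell(\xi)$.
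\end{prop}
{\em Proof :} We follow \cite{TW-index}. By Grothendieck's theorem, the topologically trivial $K_\Cbb$-bundles on $\Pbb^1$ are the split bundles $E_\lambda$, with $\lambda\in\Lambda_K$ dominant. We normalize $E_\lambda$ so that a weight $\chi$ gives the line bundle $\Ocal(\chi(\lambda))$. Thus $\Bgot$ is stratified by the smooth substacks $[(K_\Cbb/B)^n/{\rm Aut}(E_\lambda)]$.

The Levi factor of ${\rm Aut}(E_\lambda)$ is the centralizer $K_\Cbb^\lambda$. For each compact root with $\alpha(\lambda)>0$, the nilradical $\mathfrak{u}$ of its Lie algebra contains the weight $\alpha$ with multiplicity $\alpha(\lambda)+1$. The normal space $\nu=H^1(E_\lambda(\kgot_\Cbb))$ of the stratum contains the weight $-\alpha$ with multiplicity $\alpha(\lambda)-1$. The cohomology of $F_j$ with support in the stratum is computed by a spectral sequence starting from the $K_\Cbb^\lambda$-invariant part of
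\begin{equation}\label{eq:local}
R\Gamma\big((K_\Cbb/B)^n,F_j\big)\otimes{\textstyle\bigwedge}\mathfrak{u}^*\otimes\Sym(\nu)\otimes\det(\nu)[-\dim\nu].
\end{equation}

At the torus fixed point $(w_1B,\ldots,w_nB)$, the bundle $E^Y$ is split. The line bundle of a root $\alpha$ has $\pdeg$ equal to $\alpha(\lambda+\sum w_i\xi_i)$. By Riemann--Roch and (\ref{eq:lattice}), the character of $\sum q^jF_j$ at this point is
\begin{equation}\label{eq:character}
e^{-\ell(\lambda+\sum w_i\xi_i)}\prod_{\beta\in\Rgot_n}(1-qe^{\beta})^{1+\beta(\lambda)+\sum\lfloor\beta(w_i\xi_i)\rfloor}.
\end{equation}
For fixed $j$, the complex $F_j$ on $(K_\Cbb/B)^n$ is built from homogeneous line bundles, twisted by characters of the form $e^{-\ell\lambda+\mu}$. The line bundles and the weights $\mu$ belong to finite sets independent of $\lambda$. So the weights of the cocharacter $\lambda$ on the first factor of (\ref{eq:local}) are at most $-\ell|\lambda|^2+O(|\lambda|)$. Its weights on $\mathfrak{u}^*$ and $\nu$ are negative. Hence the invariant part is finite dimensional, and it vanishes for all but finitely many $\lambda$.

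The last three factors of (\ref{eq:local}), multiplied by the Weyl density of $K_\Cbb^\lambda$, have virtual character
$$
\prod_{\alpha\in\Rgot_c}(1-e^{-\alpha})^{1+\alpha(\lambda)},
$$
which is a Laurent polynomial. By the Atiyah--Bott formula, the character of the first factor is the sum over $(w_i)$ of (\ref{eq:character}) divided by $\prod_i\prod_{\alpha\in\Rgot_c^+}(1-e^{w_i\alpha})$. The contribution of the stratum is the constant term of the product of these two characters, divided by $|W_K^\lambda|$. After the substitution $e^\chi\mapsto e^{-\chi}$, this is the sum of the terms of $N_\ell(\xi)$ indexed by the orbit $W_K\lambda$. $\Box$

\subsection{The stratification by instability}

Let $(E,\phi)$ be an unstable pair. The Harder--Narasimhan filtration of $(E^Y(\ggot_\Cbb),\ad\phi)$, indexed by slopes, comes from a parabolic reduction \cite{DP}. Being unique, it is stable under $\Gamma$. It is also stable under the Cartan involution, which changes $\phi$ to $-\phi$. So it is the filtration of a compatible reduction $(\sigma,\gamma)$ of $E$, such that each $\gr_a$ is semistable of slope $a$. In particular
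\begin{equation}\label{eq:HN}
\deg_\xi(\sigma,\gamma)=|\gamma|^2.
\end{equation}

The filtration has no infinitesimal deformation, because the quotient $E^Y(\ggot_\Cbb/(\ggot_\Cbb)_{\geq0})$ has negative slopes and so has no section killed by $\phi$. Under specialization, either $|\gamma|$ increases or the filtration specializes to the Harder--Narasimhan filtration of the limit. The slopes have bounded denominators, and the locus where $|\gamma|$ is bounded is of finite type by Lemma \ref{lem:bounded}. Therefore the stacks of pairs filtered in this way are locally closed in $\Ngot$, and they form a $\Theta$-stratification ordered by $|\gamma|$, as in \cite{HL-Verlinde}.

We use the following theorem, due to Teleman \cite{Teleman} in the smooth case and to Halpern-Leistner \cite{HL-derived} in general. Signs are chosen so that, at a graded object, the stratum is tangent to the part $\Tbb_{\geq0}$ of non-negative $\gamma$-weights.

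\begin{theo}\label{theo:HL}
Let $\mathfrak{S}$ be a closed $\Theta$-stratum in a quasi-smooth stack of finite type with affine diagonal, and let $F$ be a line bundle. Suppose that the weight of $\gamma$ on $F\otimes\det(\Tbb_{<0})$ is negative at every graded object of $\mathfrak{S}$. Then the cohomology of $F$ with support in $\mathfrak{S}$ vanishes.
\end{theo}

\begin{prop}\label{prop:QR}
For $k$ large enough, the restriction of the cohomology of $\Lcal^k$ from $\Ngot^{\rm der}$ to its semistable locus is an isomorphism in every degree $j$.
\end{prop}
{\em Proof :} We check the hypothesis of Theorem \ref{theo:HL} for all strata at once. By (\ref{eq:HN}), the weight of $\gamma$ on $\Lcal^k$ is $-\ell|\gamma|^2$. At a graded pair, write $\Kcal_a\oplus\Pcal_a$ for the invariant direct image of $\gr_a$. The weight of $\gamma$ on $\det(\Tbb_{<0})$ is
$$
-\sum_{a<0}a\,\big(\chi(\Kcal_a)+\chi(\Pcal_{-a})\big).
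$$
By Lemma \ref{lem:bounded}, the summands of $\Kcal_a$ and $\Pcal_a$ have degree within $c$ of $a$. So this weight is at most $c'|\gamma|(1+|\gamma|)$, with $c'$ independent of the stratum. On the unstable strata $|\gamma|$ has a positive lower bound. Hence the total weight is negative on all of them once $\ell$ is large.

We can now add the strata one at a time to the semistable locus without changing the cohomology. The strata are invariant under the scaling of $\phi$, so this holds in each degree $j$. Passing to the limit gives the result. $\Box$

\subsection{Proof of Theorem B}

The obstruction space $H^1(\Tbb)$ is dual to the space of sections of $\Pcal$ commuting with $\phi$. It vanishes on $\Ngot^{ss}$ by Lemma \ref{lem:bounded}. So $\Ngot^{ss}$ is smooth and its derived structure is trivial. Let $k$ be sufficiently divisible. Since $M_\xi$ is a good moduli space, Propositions \ref{prop:index} and \ref{prop:QR} give
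$$
N_\ell(\xi)=\sum_{j,p}(-1)^pq^j\dim H^p(M_\xi,\Lcal^k)_j.
$$
The space $M_\xi$ is projective over an affine variety, and $\Lcal^k$ is ample. For large $k$ the higher cohomology vanishes and $\Lcal^k$ is generated by its sections. Thus $N_\ell(\xi)$ is the Hilbert series of $H^0(M_\xi,\Lcal^k)$, and it is non-zero exactly when $M_\xi\neq\emptyset$. By Theorem \ref{theo:NAH}, this completes the proof.

\section{Facets of the polytope $\Hhol(\ab)$}

From now on $G/K$ is Hermitian and $\ab$ is balanced.

\subsection{Holomorphic solutions}\label{sec:hol}

\begin{prop}\label{prop:open}
Among the solutions with parameter in $\ab$, the holomorphic ones form an open subset. The set $\Hhol(\ab)$ is closed in $\ab$, and its interior is dense in it.
\end{prop}
{\em Proof :} Let $\rho=(A_i)$ be a solution. Realize $G/K$ as a bounded domain $\mathcal{D}\subset\pgot^+$ centred at the fixed point of $A_i$. Then $A_i$ acts linearly as $e^{2i\pi S_i}$, where $S_i$ is Hermitian with spectrum in $(0,1)$. Extend the flat bundle $\widetilde{\Sigma}\times_\rho G/K$ over $x_i$ by the chart
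$$
\{(t,u)\,;\ t=0\ \text{or}\ t^{S_i}u\in\mathcal{D}\},
$$
glued by $u\mapsto t^{S_i}u$. We get a complex manifold $Z_\rho\to\Pbb^1$ depending real analytically on $\rho$. If $f$ is an equivariant holomorphic map, then $t^{-S_i}f$ is single-valued and $o(|t|^{-1})$, so it extends over $x_i$. Hence the equivariant holomorphic maps are exactly the sections of $Z_\rho$.

Let $\Vcal_f$ be the normal bundle of such a section. Extend the $K$-bundle $f^*G$ over the punctures by the frames $\exp(\arg(t)\xi_i)$. The result is topologically trivial, since $K$ is simply connected. In these frames, the generator $t^{S_i}e_\beta$ of $\Vcal_f$ has winding number $-\lfloor\beta(\xi_i)\rfloor$. By (\ref{eq:balanced}) we obtain $\deg\Vcal_f=-r$, that is, $\chi(\Vcal_f)=0$.

A section of $\Vcal_f$ is an equivariant holomorphic section of $f^*T(G/K)$ whose norm tends to $0$ at the punctures. Its squared norm is subharmonic, because $G/K$ has non-positive bisectional curvature. So $H^0(\Vcal_f)=0$, and therefore $H^1(\Vcal_f)=0$. By Kodaira's stability theorem \cite{Kodaira}, the section persists when $\rho$ moves. This proves openness, and the density of the interior follows from Lemma \ref{lem:dense}.

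By the Schwarz lemma, holomorphic maps $\widetilde{\Sigma}\to G/K$ are uniformly Lipschitz. Closedness follows as in Proposition \ref{prop:closed}, with Montel's theorem providing the limit map. $\Box$

\medskip

Let $\Vcal\subset\Pcal$ be the summand attached to $\pgot^+$. For rational $\xi$, an equivariant holomorphic map on $\widetilde{\Sigma}$ defines one on $\widetilde{Y}$, and it is harmonic. By Theorem \ref{theo:NAH}, a rational interior point $\xi$ thus belongs to $\Hhol(\ab)$ if and only if there is a $\xi$-semistable pair with $\phi\in H^0(\Vcal(n-2))$.

As $\pgot^+$ is abelian, Lemma \ref{lem:bounded} shows that $H^0(\Vcal)=0$ for such a pair. Since $\chi(\Vcal)=0$ by (\ref{eq:balanced}), this means that
\begin{equation}\label{eq:V}
\Vcal\simeq\Ocal(-1)^r.
\end{equation}
The pairs satisfying (\ref{eq:V}), with $\phi\in H^0(\Vcal(n-2))$, form a vector bundle $\Ngot_{\rm hol}$ over an open substack of $\Bgot$. It is therefore irreducible or empty. The argument of \S\ref{sec:proof-A} now gives the following.

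\begin{prop}\label{prop:convex}
If $\Hhol(\ab)$ is non-empty, it is a polytope of $\ab$. It is equal to $\Delta(E,\phi)$ for a very general pair $(E,\phi)\in\Ngot_{\rm hol}$.
\end{prop}

\subsection{Proof of Theorem C: non-emptiness}

For $\xi$ in the interior of $\ab$, write $\xi_i=w_i\mu_i+\lambda_i$, with $\mu_i$ in the interior of $\agot_0$. This interior is the open fundamental alcove of $G_\Cbb$.

\medskip

\underline{Suppose first that $\langle\ab\rangle=1$.} Let $U\subset G_\Cbb$ be the compact form containing $K'$. The inequality attached to this invariant in Theorem \ref{theo:compact} reads
$$
d+\sum_i\varpi(w_i\mu_i)=\sum_i\varpi(\xi_i)\geq0.
$$
The parabolic subgroup $P$ is cominuscule, so the deformed quantum product of Belkale and Kumar is the usual one \cite[\S3]{BK}. By \cite[Theorem 1.3]{BK}, the inequality then defines a facet of the polytope of $U$ that meets the interior of $\agot_0^n$. Choose $\mu$ in this intersection, and elements $B_i=g_i\exp(2\pi\mu_i)g_i^{-1}$ of $U$ with product $1$.

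The function $\sum\varpi(w_i\mu_i)$ on the manifold of solutions in $U$ is smooth near $(B_i)$, and it has a minimum there. Its derivative along $(X_iB_i)$ is a positive multiple of $\sum(Z_i,X_i)$, where $Z_i=\Ad(g_i)w_i^{-1}z$. The only constraint is $\sum\Ad(B_1\cdots B_{i-1})X_i=0$. Hence $Z_{i+1}=\Ad(B_i)^{-1}Z_i=Z_i$ for all $i$.

After conjugation, all the $Z_i$ equal $z$. As $K'$ is the centralizer of $z$ in $U$, each $B_i$ is then $K'$-conjugate to $\exp(2\pi w_i\mu_i)=\exp(2\pi\xi_i)$. Lift it to a $K$-conjugate $A_i$ of $\exp(2\pi\xi_i)\in K$. The form $\varpi$ integrates to a homomorphism $K\to\Rbb$ which is injective on the kernel of $K\to K'$. Since $\sum\varpi(\xi_i)=0$, we get $A_1\cdots A_n=1$. This solution is holomorphic, with a constant equivariant map.

\medskip

\underline{Suppose now that $\Hhol(\ab)\neq\emptyset$.} Take a rational point $\xi$ in its interior. By Proposition \ref{prop:convex}, there is a $\xi$-stable pair $(E,\phi)\in\Ngot_{\rm hol}$.

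The equivariant bundle $E^Y\times_{K_\Cbb}G_\Cbb$ has local types $\exp(2\pi\mu_i)$. So it comes from a parabolic $G_\Cbb$-bundle $\mathcal{E}$ with weights $\mu_i$. It has a tautological reduction $\sigma$ to $P=Q_{-z}$, with position $w_i^{-1}$ at $x_i$. Computing (\ref{eq:pdeg}) for $\chi=\varpi$ in the two descriptions gives
$$
\deg\sigma^*L_\varpi=\sum_i\varpi(\xi_i)-\sum_i\varpi(w_i\mu_i)=d.
$$

The deformations of the invariant reduction $\sigma$ are governed by $\Vcal$, which has no cohomology. So $\sigma$ extends to a reduction $\sigma'$ of any small deformation $\mathcal{E}'$ of $\mathcal{E}$. We choose for $\mathcal{E}'$ a trivial bundle with general flags. Then $\sigma'$ is a solution of the enumerative problem that defines $\langle\ab\rangle$. Its Levi quotient is a small deformation $E'$ of $E$. By (\ref{eq:V}), $\phi$ deforms as well, and we obtain a stable pair $(E',\phi')\in\Ngot_{\rm hol}$.

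Assume that the enumerative problem has a second solution. In a suitable rational trivialization, the two solutions correspond to $-z$ and to some $\gamma\in W(-z)$ with $\gamma\neq-z$. They have the same degree, so Lemma \ref{lem:concave} gives
$$
\deg_\mu(-z+\epsilon(\gamma+z))\geq\deg_\mu(-z),\qquad 0\leq\epsilon\leq1.
$$
For small $\epsilon>0$, the reduction on the left refines $\sigma'$. It induces a reduction $(\sigma'',\gamma+z)$ of $E'$, and the left-hand side equals $\deg_\mu(-z)+\epsilon\deg_\xi(\sigma'',\gamma+z)$. Thus $\deg_\xi(\sigma'',\gamma+z)\geq0$.

Every root takes one of the values $0,\pm1$ on $\gamma$, so $\beta(\gamma+z)\geq0$ for all $\beta\in\Rgot_n^+$. Hence $\sigma''$ is compatible with $\phi'$, which contradicts stability. The solution is therefore unique, and $\langle\ab\rangle=1$.

\subsection{Proof of Theorem C: quantum Ressayre data}

Let $\gamma\in\Xi$ and $\Fcal_\gamma:=K_\Cbb/Q_\gamma$. For $v\in W_K$, let $\Xgot_v\subset\Fcal_\gamma$ be the closure of the cell $BvQ_\gamma/Q_\gamma$. We represent the degree of a map $\sigma:\Pbb^1\to\Fcal_\gamma$ by an element $e\in\Lambda_K$ such that $\deg\sigma^*L_\chi=-\chi(e)$ for every character $\chi$ of $Q_\gamma$. Let $\Eul_\gamma$ be the top Chern class of the globally generated bundle $K_\Cbb\times_{Q_\gamma}(\pgot^+/\pgot^+_{\geq0})$.

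\begin{defi}\label{defi:data}
A triple $(\gamma,v,e)\in\Xi\times W_K^n\times\Lambda_K$ is a quantum Ressayre datum for $\ab$ if it satisfies the following two conditions.
\begin{enumerate}
\item[(A)] $\big\langle[\Xgot_{v_1}],\ldots,[\Xgot_{v_n}],\Eul_\gamma,\ldots,\Eul_\gamma\big\rangle_e=1$, where $\Eul_\gamma$ occurs $n-2$ times.
\item[(B)] For every $a\in\Rbb$,
$$
\sum_{\beta\in\Rgot_n^+,\ \beta(\gamma)=a}\Big(1-\beta(e)+\sum_{i=1}^n\lfloor\beta(v_i^{-1}\agot_i)\rfloor\Big)=0.
$$
\end{enumerate}
\end{defi}

Assume that $\langle\ab\rangle=1$, and let $(E,\phi)$ be a very general point of $\Ngot_{\rm hol}$. Then $E$ is the trivial bundle with very general flags. A reduction of {\em type} $(\gamma,v,e)$ is a map $\sigma:\Pbb^1\to\Fcal_\gamma$ of degree $e$ with positions $v_i$. By (\ref{eq:degree}), its degree is
$$
h(\xi)=\sum_i(v_i\gamma,\xi_i)-(\gamma,e).
$$
It defines a filtration of $\Vcal$, and by (\ref{eq:lattice}) the sum in (B) is $\chi(\gr_a\Vcal)$.

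\begin{lem}\label{lem:count}
Suppose that (B) holds. Then (A) holds if and only if $(E,\phi)$ has exactly one compatible reduction of type $(\gamma,v,e)$.
\end{lem}
{\em Proof :} Fix distinct points $y_1,\ldots,y_{n-2}\in\Sigma$. By (\ref{eq:V}), evaluation at these points identifies $H^0(\Vcal(n-2))$ with $(\pgot^+)^{n-2}$. So the vectors $p_j=\phi(y_j)$ are very general. Each $p_j$ defines a section of $K_\Cbb\times_{Q_\gamma}(\pgot^+/\pgot^+_{\geq0})$, whose zero locus $Z(p_j)$ is smooth and has class $\Eul_\gamma$.

Let $\sigma$ be a reduction of the given type. The bundle $\Vcal/\Vcal_{\geq0}$ is a quotient of $\Ocal(-1)^r$, and its Euler characteristic is zero by (B). So it is a sum of copies of $\Ocal(-1)$. The image of $\phi$ in $(\Vcal/\Vcal_{\geq0})(n-2)$ therefore vanishes as soon as it vanishes at the $y_j$. Thus $\sigma$ is compatible if and only if $\sigma(y_j)\in Z(p_j)$ for all $j$. The Schubert varieties and the $Z(p_j)$ are in general position, and the lemma follows from the enumerative meaning of (A). $\Box$

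\medskip

By Lemma \ref{lem:count} and Proposition \ref{prop:convex}, every quantum Ressayre datum gives an inequality valid on $\Hhol(\ab)$.

Conversely, $\Hhol(\ab)=\Delta(E,\phi)$ is cut out in $\ab$ by those of its facets that meet the interior of $\ab$. Such a facet is defined by $h\leq0$, where $h$ is the degree of a compatible reduction $\sigma$ of some type $(\gamma,v,e)$ with $\gamma\in\Xi$. We show that this type satisfies (B) and (A). Let $\xi^0$ be a rational point of the facet, interior to $\ab$.

At $\xi^0$ the pair is semistable and $\sigma$ has degree zero. So all the steps of the filtration of $E^Y(\ggot_\Cbb)$ have degree zero, and the graded pair is semistable. By Lemma \ref{lem:bounded}, no $\gr_a\Vcal$ has a non-zero section. The numbers $\chi(\gr_a\Vcal)$ are therefore non-positive, and their sum is $\chi(\Vcal)=0$. This proves (B).

Let $\sigma'$ be a compatible reduction of the same type. Choose a rational trivialization in which $\sigma$ and $\sigma'$ correspond to $\gamma_1,\gamma_2\in W_K\gamma$. The reduction attached to $\gamma_1+\gamma_2$ is also compatible with $\phi$. Let $h'(\xi)$ be its degree. By Lemma \ref{lem:concave}, the affine function $h'-2h$ is non-negative on $\ab$. At the interior point $\xi^0$ we have $h=0$ and $h'\leq0$, so $h'=2h$ identically. Comparing linear parts gives $|\gamma_1+\gamma_2|=2|\gamma|$. Hence $\gamma_1=\gamma_2$ and $\sigma=\sigma'$. Lemma \ref{lem:count} now gives (A), and Theorem C is proved.

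\section{Example: the holomorphic alcove}\label{sec:example}

\subsection{Proof of Corollary D}

Let $n=s+1$ and $\ab=\agot_0^s\times\agot_0^*$. On $\agot_0^*$ we have $-1<\beta<0$ for all $\beta\in\Rgot_n^+$. So $\ab$ is balanced, $\langle\ab\rangle=\langle1,\ldots,1,[pt]\rangle_0=1$, and $\Vcal=\pgot^+\otimes\Ocal(-x_n)$ when $E$ is trivial.

Condition (B) implies $\chi(e)=0$ for the character $\chi=\sum_{\beta\in\Rgot_n^+}\beta(\gamma)\beta$. The form $\sum_{\beta\in\Rgot_n^+}\beta\otimes\beta$ is positive definite and $W_K$-invariant. So $\chi(\alpha^\vee)$ is a positive multiple of $\alpha(\gamma)$ for every compact root $\alpha$, and $L_{-\chi}$ is ample on $\Fcal_\gamma$. Hence all quantum Ressayre data have degree zero.

By Theorem C, $\Hhol(\ab)$ is thus cut out by the constant compatible reductions of a very general pair. Their inequalities form the Hilbert--Mumford criterion for a general point of $(K_\Cbb/B)^n\times(\pgot^+)^{n-2}$, linearized by $\xi$. So a rational point $\xi\in\ab$ lies in $\Hhol(\ab)$ if and only if
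$$
\big[V_{\ell\xi_1}\otimes\cdots\otimes V_{\ell\xi_n}\otimes\Sym(\pgot^+)^{\otimes(n-2)}\big]^K\neq0
$$
for some $\ell\geq1$. The semigroup of weights defined by this non-vanishing is finitely generated, so its cone is rational polyhedral. Corollary D now follows from Theorem \ref{theo:paradan}.

\subsection{Products of symplectic matrices}

Let $G'=Sp(2m,\Rbb)$ and $K'=U(m)$. For $a\in\Rbb^m$, let $R(a)\in U(m)$ be the rotation by the angles $a_1,\ldots,a_m$. The holomorphic alcove corresponds to $\pi>a_1\geq\cdots\geq a_m>0$. For two factors, no holomorphy hypothesis is needed.

\begin{theo}
Let $a,b,c\in(0,\pi)^m$. The following are equivalent.
\begin{enumerate}
\item There are $A,B\in Sp(2m,\Rbb)$ such that $A$, $B$ and $AB$ are conjugate in $Sp(2m,\Rbb)$ to $R(a)$, $R(b)$ and $R(c)$.
\item There are positive definite quadratic forms $P,Q$ on $\Rbb^{2m}$ such that $P$, $Q$ and $P+Q$ have symplectic eigenvalues $a$, $b$ and $c$.
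\end{enumerate}
\end{theo}
{\em Proof :} The second condition defines the cone $\Hhol^2(G)$, so it implies the first one by Corollary D.

For the converse, Lemma \ref{lem:dense} and the closedness of this cone allow us to assume that the parameter is rational and interior. The solution $(A,B,(AB)^{-1})$ gives a semistable Higgs bundle of degree zero, built from a bundle $V$ of rank $m$ on $\Pbb^1$ and its dual. We do not yet know the degree of $V$. Its weights lie in $(0,\frac12)$ at $x_1,x_2$ and in $(-\frac12,0)$ at $x_3$. By (\ref{eq:lattice}), the Higgs field consists of two symmetric maps
$$
\phi^+:V^*\to V,\qquad\phi^-:V\to V^*(-1).
$$

A line subbundle of $V$ or $V^*$ satisfies $\pdeg>\deg-1$. By semistability, the line subbundles of $\ker\phi^\pm$ have degree at most $0$, so $\deg\ker\phi^\pm\leq0$. The forms induced on $V^*/\ker\phi^+$ and $V/\ker\phi^-$ are generically non-degenerate. Taking their determinants, we obtain
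$$
\deg V^*\leq0,\qquad\deg V\leq-\tfrac12\rk\phi^-.
$$
Hence $\deg V=0$ and $\phi^-=0$. So the solution lifts to $G$ and is holomorphic, and Corollary D applies. $\Box$

\medskip

The second condition is described by Horn-type inequalities in \cite{Paradan-symplectic}. The same inequalities therefore govern the rotation angles of $A$, $B$ and $AB$.

\end{document}
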